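# A short proof of Bohr's theorem on stably embedded spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohr showed that a bordism obstruction decides whether a spherically characteristic class in a 4-manifold is stably represented by a π₁-null surface. If the class is not characteristic and has a dual sphere, the same obstruction decides whether it is stably represented by a sphere. We prove both statements by one elementary handle argument, without modified surgery, spectral sequences or signature theorems. The dual sphere turns out to be unnecessary, as Bohr conjectured. We also give an explicit obstructed class.

## 1. Results

Manifolds are smooth, compact and, unless stated otherwise, oriented. Let $X$ be a closed connected 4-manifold and put $X_k=X\#k(S^2\times S^2)$. A class $\xi\in H_2(X;\mathbb Z)$ is *stably represented* by a connected surface $F$ if $F$ is embedded in some $X_k$ and $[F]=\xi\in H_2(X)\subset H_2(X_k)$. The surface is *π₁-null* if $\pi_1F\to\pi_1X_k$ is trivial.

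Let $K=K(\Pi,1)$ and let $u\colon X\to K$ induce an isomorphism on $\pi_1$. Then $u^*$ identifies $H^2(K;\mathbb Z_2)$ with the classes in $H^2(X;\mathbb Z_2)$ that vanish on all spheres. So $\xi$ is *spherically characteristic*, meaning that $PD(\xi)$ is characteristic on the universal cover, exactly when
$$w_2(X)+PD(\xi)=u^*w \pmod 2$$
for some $w\in H^2(K;\mathbb Z_2)$. It is characteristic exactly when $w=0$.

### The obstruction

We recall the definition from [B1]. Let $B^c\to BSO\times K$ be the $K(\mathbb Z,2)$-fibration classified by the integral Bockstein of $w_2+w$. Its part over the base point of $K$ is $BSpin^c$. Fix an integral lift $\hat c_1\in H^2(B^c;\mathbb Z)$ of $w_2+w$ that restricts to $c_1$ on $BSpin^c$. Let $B\to B^c$ be the circle fibration classified by $\hat c_1$. Its part over the base point of $K$ is $BSpin$.

A manifold $M$ with a normal $B^c$-structure carries a map $u_M\colon M\to K$ and a complex line bundle $L_M$, given by $\hat c_1$, with
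$$w_2(M)+c_1(L_M)=u_M^*w \pmod 2. \tag{1}$$
A lift of the structure to $B$ amounts to a trivialisation of $L_M$. For a $B^c$-structure $\nu$ on $X$, the obstruction $\alpha(\nu)$ is the class of $(X,\nu)$ in $\Omega_4(B^c)$ modulo the images of $\Omega_4(B)$ and $\Omega_4^{Spin^c}$. Thus

> $\alpha(\nu)=0$ means that $X$ is $B^c$-bordant to $Y\sqcup Z$, where $L_Y$ is trivial and $u_Z$ is constant.

**Theorem A.** *Let $\xi$ be spherically characteristic. Let $\nu$ be a $B^c$-structure on $X$ such that $c_1(L_X)=PD(\xi)$ and $u_X$ induces an isomorphism on $\pi_1$.*

1. *The class $\xi$ is stably represented by a π₁-null surface if and only if $\alpha(\nu)=0$.*
2. *If $\xi$ is not characteristic, it is stably represented by a sphere if and only if $\alpha(\nu)=0$.*

Such a $\nu$ always exists. The map $X\to BSO\times K$ lifts because $w_2(X)+u^*w$ has an integral lift, and changing the lift by $d\in H^2(X;\mathbb Z)$ changes $c_1(L_X)$ by $2d$.

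**Theorem B.** *Let $F\subset X$ be a π₁-null surface that is spherically characteristic but not characteristic. Then $[F]$ is stably represented by π₁-null surfaces of both Arf invariants, and by a sphere.*

**Theorem C.** *Surgery on one circle in $S^1\times L(4,1)$ yields a manifold with fundamental group $\mathbb Z\oplus\mathbb Z_2$ and a spherical, spherically characteristic class that is not stably represented by a π₁-null surface.*

### Previous results

Freedman and Kirby [FK], and independently Taylor, settled the stable problem for characteristic classes in simply connected manifolds. Bohr [B2] extended this to all fundamental groups.

Theorem A is the main theorem of [B1] (Theorem 7), and Theorem B is Theorem 6 there. However, Bohr proves A(2) and B only when there is a spherical class $\omega$ with $\omega\cdot\xi=1$. He conjectured that $\omega$ is unnecessary [B1, B3]. Using an observation of Stong [S], he proved this when $w$ is nonzero on a subgroup of order two [B3, Theorem 4]; in that case he changes the Arf invariant without stabilising. The existence of an obstructed class for the group $\mathbb Z\oplus\mathbb Z_2$ is [B1, Theorem 4].

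I know of no proof of the main theorem other than Bohr's. It uses:

- Kreck's stable diffeomorphism classification [Kr];
- the stable self-intersection theory of [B2];
- the Freedman–Kirby formula for the Arf invariant;
- the James spectral sequence and Teichner's results on signatures [T].

### What is new

The proofs below use none of these tools and no lemma of [B1]. Apart from basic algebraic topology, transversality and handle theory [M], the only input is the classical theorem that every closed spin 3-manifold bounds a spin 4-manifold [Ki, Chapter VII]. The removal of $\omega$ in general and the explicit example are also new, as far as I know.

Bohr identifies the two ends of a bordism up to stable diffeomorphism, and this is where $\omega$ enters. We instead discard all of the bordism except a neighbourhood of $X$ and of a 3-manifold dual to $c_1$. What remains has only 1- and 2-handles, and is easily turned into the standard cobordism from $X$ to $X_k$.

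The treatment of these handles goes back to Wall [W]. Step 2 of Lemma 1, and Lemmas 2 and 4, adapt arguments of Freedman and Kirby. All are proved here.

## 2. The handle lemma

For a properly embedded oriented submanifold $V\subset T$ of codimension two, put
$$\theta(T,V)=w_2(T)+PD[V]\in H^2(T;\mathbb Z_2).$$
This class restricts to $\theta(\partial T,\partial V)$ on the boundary.

Fix $u\colon X\to K$ as above and a connected surface $F\subset X$ with $\theta(X,F)=u^*w$. Let $V$ be an abstract connected cobordism from $F$ to a nonempty, possibly disconnected surface $F'$. A *thickening* of $V$ is a 5-manifold
$$T=(X\times I)\cup N,$$
where $N$ is an oriented $D^2$-bundle over $V$ whose part over $F$ is glued to a tubular neighbourhood of $F\times1$ in $X\times 1$. Thickenings exist, because the obstruction to extending the normal bundle of $F$ lies in $H^3(V,F;\mathbb Z)\cong H_0(V,F';\mathbb Z)=0$.

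We identify $X$ with $X\times0$ and absorb the collar $F\times I$ into $V$. Then $V$ is properly embedded in $T$, and $T\simeq X\cup_FV$.

Let $T_k=(X\times I)\,\natural\,k(S^2\times D^3)$ be the standard cobordism from $X$ to $X_k$.

**Lemma 1.** *Suppose that $u$ extends over a thickening $T$ of $V$ so that $\theta(T,V)=u^*w$. Then $V$ embeds in some $T_k$, as a cobordism from $F\subset X$ to $F'\subset X_k$, so that:*

*(a) $[F']=[F]$ in $H_2(X_k;\mathbb Z)$;*

*(b) $u|_{X\cup V}$ extends over $T_k$, and $\theta(T_k,V)=u^*w$.*

*In particular, every component of $F'$ on which $u$ is null-homotopic is π₁-null in $X_k$.*

*Proof.* Since $V$ is connected and both its ends are nonempty, it is built on $F$ from 1-handles followed by 2-handles. Each handle $h$ of $V$ gives a handle $h\times D^2$ of $T$ of the same index. So $T$ is $X\times I$ with 1- and 2-handles attached. We turn $T$ into $T_k$ without changing $V$.

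*Step 1: cancel the 1-handles.* Consider the 4-dimensional level just above the 1-handles. For each 1-handle, choose a circle in this level that crosses its belt sphere once and misses the other belt spheres. Since $\pi_1X\to\Pi$ is onto, we can choose the circles to be null-homotopic in $K$. By general position they are disjoint from one another and from the surface in which $V$ meets the level. After shrinking the fibres of $N$, they also miss the attaching regions of the 2-handles.

Attach new 2-handles along these circles and extend $u$ over them. The class $\theta+u^*w$ vanishes on the old $T$, so it is a sum of duals of cocores of new handles. Changing the framing of a new handle by the generator of $\pi_1SO(3)$ adds the dual of its cocore to $w_2$, and does not affect $PD[V]$ or $u^*w$. We can therefore choose the framings so that $\theta=u^*w$ still holds.

The new handles cancel the 1-handles. Now $T$ is a product $X\times I$ with only the 2-handles $h_1\times D^2,\dots,h_k\times D^2$ attached.

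*Step 2: reframe the 2-handles.* Their attaching circles are null-homotopic in $K$, hence in $X\times 1$. Homotopy implies isotopy for circles in a 4-manifold, so the circles bound disjoint embedded discs in $X\times1$. These discs and the cores form spheres $S_i$, and $T$ is the boundary connected sum of $X\times I$ with a $D^3$-bundle over each $S_i$. Since $\pi_2K=0$ we have $\theta[S_i]=0$, that is,
$$w_2(T)[S_i]\equiv V\cdot S_i \pmod 2. \tag{2}$$

Reglue $h_i\times D^2$ using the diffeomorphism
$$(t,s,z)\mapsto(t,s,t^nz)$$
of its attaching region $S^1\times D^1\times D^2$, where $S^1\subset D^2\subset\mathbb C$. This is the identity where $z=0$. So it does not change the subspace $(X\times I)\cup\bigcup_j(h_j\times0)$, which is a deformation retract of $T$ and contains $V$ and all the $S_j$. We keep $u$ on this subspace.

The framing of the handle changes by $n$ twists, so $w_2(T)[S_i]$ changes by $n$ modulo 2. The integer $V\cdot S_i$ changes by $\pm n$. To see this, fix a push-off of the attaching circle from $V$ in $X\times 1$, and push the core off $V$ with this boundary. The handle then contributes to $V\cdot S_i$ the winding number of the push-off in the $z$-coordinate, and regluing changes that number by $\pm n$.

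Thus (2) is preserved, and we can arrange that $V\cdot S_i=0$ for every $i$. By (2) all the $D^3$-bundles are then trivial, so $T=T_k$.

The integral class $PD[V]$ equals $PD[F]$ on $X$ and vanishes on each $S^2\times D^3$. Restricting it to $X_k$ gives (a). The classes $\theta$ and $u^*w$ agree on $X$ and vanish on the $S_i$, which gives (b). The last assertion holds because $u$ induces an isomorphism on $\pi_1X_k\cong\pi_1T_k\cong\pi_1X$. ∎

## 3. Proof of Theorem A(1)

**Suppose that $\alpha(\nu)=0$.** Let $W$ be a $B^c$-bordism from $X$ to $Y\sqcup Z$, with $L_Y$ trivial and $u_Z$ constant. Represent $\xi$ by a connected surface $F\subset X$. Choose a section of $L_W$, transverse to the zero section, that has zero set $F$ on $X$ and no zeros on $Y$.

Let $V$ be the component of the zero set containing $F$, with a small open ball removed. It is a connected cobordism from $F$ to a surface $F'$, consisting of a 2-sphere and a possibly empty surface in $Z$. So $u_W$ is null-homotopic on each component of $F'$.

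A collar of $X$ and a normal disc bundle of $V$ form a thickening $T\subset W$. The zero set is dual to $c_1(L_W)$, so (1) gives $\theta(T,V)=u_W^*w|_T$. By Lemma 1, $F'$ embeds in some $X_k$, represents $\xi$ and has π₁-null components. Tubing the components together in the pattern of a tree gives a connected π₁-null representative.

**Conversely, let $F\subset X_k$ be a π₁-null representative of $\xi$.** The spin structure on $S^2\times D^3$ makes $T_k$ a $B^c$-bordism from $X$ to $X_k$, with $c_1(L_{X_k})=PD(\xi)$. So we may assume $k=0$.

Write $X=E\cup N$, where $N$ is a tubular neighbourhood of $F$ and $E$ is the exterior. The map $u|_N$ is null-homotopic, so after a homotopy of $\nu$ it is constant. The bundle $L_X$ is trivial over $E$, so $\nu|_E$ lifts to $B$. On $\partial N$ this lift is a spin structure. Let $P$ be a spin 4-manifold bounding it, mapped to the base point of $K$.

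Glue $P\times[-1,1]$ to $X\times I$ along a bicollar of $\partial N\times1$. This gives a $B^c$-bordism from $X$ to
$$(E\cup P)\sqcup(-P\cup N).$$
The line bundle is trivial on the first manifold, and the map to $K$ is constant on the second. Hence $\alpha(\nu)=0$. ∎

## 4. Evaluating θ with discs

Let $x$ be a simple closed curve on a surface $F$ in a 4-manifold. A *disc for $x$* is an immersed disc $D$ with boundary $x$, normal to $F$ along $x$ and otherwise transverse to $F$. Let $e(D)$ be the obstruction to extending the normal vector of $x$ in $F$ to a nowhere zero normal field on $D$. Put
$$q(D)=e(D)+|\operatorname{int}D\cap F| \pmod 2.$$

**Lemma 2.** *Let $V^3\subset T^5$ be properly embedded. Let $S\subset V$ be a properly embedded, possibly nonorientable surface whose boundary curves $x_i\subset\partial V$ have discs $D_i$ in $\partial T$. Put $\hat S=S\cup\bigcup_iD_i$. Then*
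$$\theta(T,V)[\hat S]=\sum_iq(D_i).$$

*Proof.* Round the corners of $\hat S$ and let $\eta$ be its normal bundle in $T$. Since $T$ is orientable and $w_1^2=w_2$ on a closed surface, the Whitney formula gives $w_2(T)[\hat S]=w_2(\eta)[\hat S]$.

Let $\eta_V$ be the normal bundle of $V$. Along $x_i$, let $\tau$ be the normal vector of $x_i$ in $\partial V$, and let $(n,n')$ be the positive frame of $\eta_V$ with $n$ pointing into $D_i$. Extend $n$ to a generic section of $\eta_V|_S$, with $m$ zeros.

We compute $w_2(\eta)$ piece by piece, relative to the framing $(\tau,n,n')$ along the $x_i$. Over $S$, the bundle $\eta$ is the sum of the normal line of $S$ in $V$ and the oriented bundle $\eta_V$, so $S$ contributes $m$. Over $D_i$, it is the sum of the normal bundle of $D_i$ in $\partial T$, framed along $x_i$ by $(\tau,n')$, and the trivial normal line of $\partial T$, which rounding the corner identifies with the line of $n$. So $D_i$ contributes $e(D_i)$. Hence
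$$w_2(T)[\hat S]\equiv m+\sum_ie(D_i).$$
Pushing $S$ off $V$ along the chosen section gives
$$V\cdot\hat S\equiv m+\sum_i|\operatorname{int}D_i\cap\partial V|.$$
Add the two congruences. ∎

## 5. Proofs of Theorems B and A(2)

Let $F\subset X$ be connected and π₁-null, of genus $g$, with $\theta(X,F)=u^*w$. Homotope $u$ to be constant on $F$.

Every simple closed curve $x\subset F$ has a disc $D$, and $q(x)=q(D)$ does not depend on $D$. This follows from Lemma 2 applied to $x\times I\subset F\times I\subset X\times I$, where $\hat S$ is a sphere.

Fix a *standard system* of simple closed curves $a_1,b_1,\dots,a_g,b_g$ on $F$: each $a_i$ crosses $b_i$ once, and there are no other intersections. The Arf invariant is
$$\operatorname{Arf}(F)=\sum_iq(a_i)q(b_i).$$
Its independence of the system ([FK], [B1, §2]) is presupposed in the statement of Theorem B, but no argument below uses it.

**Lemma 3.** *Suppose that $w\ne0$, and let $x$ be a curve of the system. Then $F$ has a π₁-null embedding in some $X_k$, in the same homology class, for which $q(x)$ is changed and $q$ is unchanged on the other curves of the system.*

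*Proof.* Every class in $H_2(K;\mathbb Z_2)$ is represented by a closed surface. So there are a closed connected surface $\Sigma$, possibly nonorientable, and a map $f\colon\Sigma\to K$ with $f^*w\ne0$. Let $\Sigma_0$ be $\Sigma$ minus an open disc. Let $R\to\Sigma_0$ be the unit circle bundle of $\Lambda^2T\Sigma_0\oplus\mathbb R$. This bundle has a section, its total space is orientable, and $\partial R=\partial\Sigma_0\times S^1$.

*The cobordism.* Let $a\subset F$ be a parallel copy of the partner of $x$. It crosses $x$ once and misses the other curves of the system. Take a thin solid torus around $a\times\frac12$ in $F\times I$, meeting $x\times I$ in a meridian disc. Replace the solid torus by $R$, so that the fibres are parallel to $a$ and the section replaces this meridian disc.

The result is a connected oriented cobordism $V$ from $F$ to a copy $F'$ of $F$. Each curve $y$ of the system is joined to its copy $y'\subset F'$ by a surface $S_y\subset V$. For $y\ne x$ this is $y\times I$. For $y=x$ it is $x\times I$ with a disc replaced by $\Sigma_0$.

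Extend $u$ over $V$ by the constant map outside $R$, and on $R$ by
$$R\to\Sigma_0/\partial\Sigma_0\cong\Sigma\xrightarrow{\,f\,}K.$$

*The hypothesis of Lemma 1.* Let $T\simeq X\cup_FV$ be any thickening. We check that $\theta(T,V)=u^*w$, using $\mathbb Z_2$ coefficients.

The duals of the $S_y$ restrict to a basis of $H^1(F)$, so $H^1(V)\to H^1(F)$ is onto. By Mayer–Vietoris, $H^2(T)\to H^2(X)\oplus H^2(V)$ is injective. The two classes agree on $X$ by assumption, and both vanish on $V$:

- The class $PD[V]$ restricts to $w_2(\eta_V)$. Hence $\theta|_V=w_2(V)$, which is zero for an orientable 3-manifold.
- The class $u^*w|_V$ is dual to a fibre of $R$. This fibre is homologous to $a\subset\partial V$, so it is zero in $H_1(V,\partial V)$.

*The new values of $q$.* Lemma 1 embeds $V$ in some $T_k$ with $\theta(T_k,V)=u^*w$, so that $F'\subset X_k$ is π₁-null and homologous to $F$. Cap off $S_y$ with discs in $X$ and $X_k$. By Lemma 2,
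$$q(y)+q(y')=u^*w[\hat S_y].$$
The discs contribute nothing on the right, because $u$ is constant on their boundaries and $\pi_2K=0$. So the right side is $f^*w[\Sigma]=1$ if $y=x$, and $0$ otherwise. ∎

**Lemma 4.** *If $q(b_i)=0$ for all $i$, then $[F]$ is stably represented by a sphere.*

*Proof.* Let $V$ be $F\times I$ with 2-handles attached along the $b_i\times1$. This is a cobordism from $F$ to $S^2$. The $b_i$ are null-homotopic in $X$, so a thickening $T$ is homotopy equivalent to $X\vee\bigvee_iS^2$, and $u$ extends over it. The $i$-th sphere is the union of a disc for $b_i$, the annulus $b_i\times I$ and the core of the $i$-th handle. By Lemma 2, $\theta(T,V)$ takes the value $q(b_i)=0$ on this sphere. So $\theta(T,V)=u^*w$, and Lemma 1 applies. ∎

**Proof of Theorem B.** Since $F$ is not characteristic, $w\neq0$. Add a trivial handle to $F$ if necessary, so that $g\geq1$. The equation $\theta=u^*w$ persists in $X_k$, so Lemma 3 can be applied repeatedly. We can thus give $q$ any prescribed values on a standard system. In particular both Arf invariants occur. Taking all $q(b_i)=0$ and applying Lemma 4 gives a sphere. ∎

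**Proof of Theorem A(2).** If $\alpha(\nu)=0$, part (1) gives a π₁-null representative in some $X_k$, and Theorem B then gives a sphere. Conversely, a sphere is π₁-null, so part (1) gives $\alpha(\nu)=0$. ∎

## 6. Proof of Theorem C

*Construction.* Let $M=L(4,1)$, and let $\kappa\subset M$ be a knot representing $2\in\pi_1M=\mathbb Z_4$. Let $A\subset M$ be a thin annulus from $\kappa$ to a parallel knot $\kappa'$. Put $F=S^1\times\kappa$, and let $X$ be obtained from $S^1\times M$ by surgery on $1\times\kappa'$, away from $F$. Then $\Pi=\pi_1X=\mathbb Z\oplus\mathbb Z_2$.

For the surgery, use a framing whose first vector points along $1\times A$. The annulus then closes up in $X$ to a disc $D$ for $1\times\kappa$ whose interior misses $F$. A full twist of the other two framing vectors changes $e(D)$ by $\pm1$. Choose the framing so that $q(D)=1$.

*The class $\xi=[F]$ is spherical,* because it is carried by $F\cup D\simeq S^2\vee S^1$.

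*It is spherically characteristic.* Let $Q$ be the trace of the surgery, and let $u\colon Q\to K$ induce an isomorphism on $\pi_1Q=\pi_1X$. Let $t\in H^1(K;\mathbb Z_2)$ be the projection of $\Pi$ to its second factor. Since $Q$ is built on $S^1\times M$ with a single 2-handle, the kernel of
$$H^2(Q;\mathbb Z_2)\to H^2(S^1\times M;\mathbb Z_2)$$
has at most two elements.

The class $u^*t^2$ is nonzero, because $u^*$ is injective on $H^2$. It lies in the kernel, because $t^2=Sq^1t$ and on $S^1\times M$ the class $t$ lifts to $\mathbb Z_4$ coefficients. The class $\theta(Q,F\times I)$ also lies in the kernel, because $S^1\times M$ is parallelisable and $[F]$ is divisible by two there. Hence $\theta(X,F)=u^*w$ with $w\in\{0,t^2\}$.

In either case, $u^*w$ vanishes on every closed orientable surface, since squares of 1-dimensional classes vanish on such surfaces.

*It has no stable π₁-null representative.* Suppose that $F'\subset X_k$ were one, where the connected sums are formed away from $F\cup D$. Since $F$ and $F'$ are homologous, they are zero sets of sections of the same line bundle. A generic homotopy of sections gives an oriented cobordism $V\subset X_k\times I$ from $F$ to $F'$. Restriction to $X_k\times0$ shows that $\theta(X_k\times I,V)=u^*w$.

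Realise the homomorphism $\pi_1V\to\Pi\to\mathbb Z$ by a map $\varphi\colon V\to S^1$. We may take $\varphi$ to be the projection on $F=S^1\times\kappa$ and, since $F'$ is π₁-null, the constant $-1$ on $F'$. We may also take $1$ to be a regular value. Then $S=\varphi^{-1}(1)$ is an orientable surface with boundary $1\times\kappa$. Lemma 2 gives
$$1=q(D)=u^*w[S\cup D]=0,$$
a contradiction. ∎
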